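\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.8in, bottom=0.8in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\dR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Imm}{Im}

\title[Tautological JS pair invariants via Quot schemes]
{Tautological Joyce-Song pair invariants \\ via Quot schemes of curves}
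\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and Toda determined the tautological invariants of Joyce-Song stable pairs on the product of the resolved conifold with a smooth projective curve, and deduced a formula for the equivariant invariants of the local resolved conifold $\mathcal{O}_{\mathbb{P}^1}(-1,-1,0)$. We give one short proof of both formulas. The moduli spaces are Quot schemes of points on a curve, and adding one point to a quotient gives the recursion of the binomial coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
In \cite{CT}, Cao and Toda defined invariants of a Calabi-Yau 4-fold by integrating Euler classes of tautological complexes over moduli spaces of stable pairs, and conjectured a product formula for them in terms of Gopakumar-Vafa invariants. On $\oO_{\PP^1}(-1,-1,0)$, the Pandharipande-Thomas case of this formula had been proposed by Cao-Kool-Monavari \cite{CKM}.

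The main theorem of \cite{CT} is a complete computation in the Joyce-Song (JS) chamber for
\[
X=\oO_{\PP^1}(-1,-1)\times C .
\]
It has two forms, according to whether $C$ is a projective curve or the affine line. The purpose of this paper is to give a simpler proof of both. We do not address the general conjecture, or the other examples tested in \cite{CT}.

\subsection{The formulas of Cao and Toda}
We write $P^{\JS}_n(X,d)$ for the moduli space of JS stable pairs $(F,s)$ with $[F]=d\,[\PP^1]$ and $\chi(F)=n$. It is empty unless $n=kd$ with $k\geqslant 1$. The remaining notation is recalled in Section \ref{sect def}.

\begin{thm}\label{intro proj}\emph{(\cite[Theorem 1.5]{CT}; Theorem \ref{thm main} below)}
Let $C$ be a smooth projective curve, and let $L$ be the pull-back to $X$ of a line bundle of degree $a\in\mathbb{Z}$ on $C$. For every $k\geqslant 1$,
\[
\sum_{d\geqslant 0}y^d\int_{P^{\JS}_{kd}(X,d)}e(L^{[kd]})=(1+y)^{ka}.
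\]
\end{thm}

In \cite{CT} this is stated for $a\geqslant 0$. For $C=\Aff^1$, the invariants $P^{\JS}_{n,d}(e^m)$ are defined as sums over torus fixed points and depend on a formal parameter $m$.

\begin{thm}\label{intro equi}\emph{(\cite[Theorem 1.7]{CT}; Theorem \ref{thm equi} below)}
Let $X=\oO_{\PP^1}(-1,-1,0)$, with weight $-\lambda_3$ on the trivial summand. For every $k\geqslant 1$,
\[
\sum_{d\geqslant 0}P^{\JS}_{kd,d}(e^m)\,y^d=(1-y)^{k\cdot\frac{m}{-\lambda_3}}.
\]
\end{thm}

We also recover the two formulas that Cao and Toda derive from these theorems (Corollaries \ref{cor ell} and \ref{cor no ins}).

\subsection{Our approach}
The proof has two steps. First, JS stable pairs on $X$ are the same as finite length quotients of a trivial bundle on $C$ (Proposition \ref{prop quot}):
\[
P^{\JS}_{kd}(X,d)\cong M_d:=\Quot_C(\oO_C^{\oplus k},d).
\]
Second, the space of nested quotients of lengths $d$ and $d+1$ is a $\PP^{k-1}$-bundle over $M_d\times C$, and it maps to $M_{d+1}$ with degree $d+1$. Let $I_d$ be the tautological integral over $M_d$. Computing one integral on the nested space through these two maps gives
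\begin{equation}\label{intro rec}
(d+1)\,I_{d+1}=(ka-d)\,I_d ,
\end{equation}
and so $I_d=\binom{ka}{d}$. The same computation applies to the affine line, where $a=-m/\lambda_3$.

For comparison, the proof of Theorem \ref{intro proj} in \cite{CT} uses a non-transverse section which vanishes on a union of products of Grassmannians, and identifies its excess bundle by deformation theory. Theorem \ref{intro equi} then needs a second argument. One compactifies $\Aff^1$, localizes, discards the contributions at infinity using the classification of fixed pairs in \cite{CT1}, and interpolates from the values $m=-a\lambda_3$ with $a\in\mathbb{Z}_{\geqslant 0}$. The recursion \eqref{intro rec} replaces both arguments. It involves no excess intersection and no evaluation of fixed point contributions, and $m$ stays a formal variable throughout.

\subsection{Relation to earlier work}
The description of semistable sheaves in Proposition \ref{prop quot}, and the observation that the square root \eqref{sqrt} is minus the tangent space, are due to Cao and Toda \cite[Section 4]{CT}. We prove both again, so that only definitions are taken from \cite{CT}. The Quot scheme does not appear there, but it is the natural extension of the Grassmannians which they find on the resolved conifold.

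The geometry of nested Quot schemes in Lemma \ref{lem nested} is standard; see Marian-Negu\c{t} \cite[Section 2.4]{MN} and Lim-Oprea \cite[Section 2.1]{LO}. Computing tautological integrals by adding one point at a time is the method of Lehn \cite{Lehn} and Ellingsrud-G\"ottsche-Lehn \cite{EGL} for Hilbert schemes of surfaces. In general this method produces new integrands at each step. Here it returns the original one, because the new factor of the Euler class has degree only one more than the dimension of $\PP^{k-1}$.

Once the problem is moved to Quot schemes, it meets known results, and we claim no novelty for the value of the integral. For projective curves, Oprea-Pandharipande \cite{OP} computed much more general tautological integrals by torus localization and binomial summation. For the affine line, the series $\sum_d I_dy^d$ is a vortex partition function. Its closed form is a special case of a theorem of Ohkawa-Yoshida \cite[Theorem 2.4]{OY}, proved by Mochizuki's wall-crossing on enhanced master spaces. They identify their formula with a rational limit of Kajihara's transformation \cite{Kaj}; the case relevant here corresponds to Milne's multiple binomial theorem \cite{Mil}. We use none of these results.

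\section{Definitions}\label{sect def}

\subsection{JS stable pairs}
We work over $\mathbb{C}$. Let $W$ be the total space of $\oO_{\PP^1}(-1)^{\oplus 2}$, and let $X=W\times C$, with projections $\rho\colon X\to\PP^1$ and $\pi\colon X\to C$. Let $L=\pi^*L_C$ for a line bundle $L_C$ on $C$. We treat two cases together.
\begin{itemize}
\item[(P)] $C$ is a smooth connected projective curve, and $L_C$ is arbitrary.
\item[(A)] $C=\Aff^1$, so that $X=\oO_{\PP^1}(-1,-1,0)$. The torus
\[
T=\{(t_0,t_1,t_2,t_3)\in(\mathbb{C}^*)^4 : t_0t_1t_2t_3=1\}
\]
scales the toric coordinates $x_0,\ldots,x_3$, where $x_0$ is a coordinate on $\PP^1$ and $x_3$ is the coordinate on $\Aff^1$. We put $\lambda_i=e_T(t_i)$. As in \cite{CT}, the tangent space $T_0\Aff^1$ has Euler class $-\lambda_3$. A further $\mathbb{C}^*$ acts trivially on all spaces, and $L_C=\oO_C\otimes e^m$ is the trivial bundle with $\mathbb{C}^*$-weight $m$.
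\end{itemize}
In case (A), all characteristic classes are $T\times\mathbb{C}^*$-equivariant.

Let $[\PP^1]$ be the class of the zero section of $W\times\{c\}$. A compactly supported one dimensional sheaf $F$ with $[F]=d\,[\PP^1]$ has slope $\mu(F)=\chi(F)/d$.

\begin{defi}\emph{(\cite[Section 4.1]{CT})}
A pair $(F,s)$ with $s\in H^0(F)$ is JS stable if $F$ is semistable, $s\neq 0$, and $\mu(F')<\mu(F)$ whenever $\Imm(s)\subset F'\subsetneq F$.
\end{defi}

The moduli space $P^{\JS}_n(X,d)$ represents flat families of such pairs with $[F]=d\,[\PP^1]$ and $\chi(F)=n$, whose support is proper over the base. By convention $P^{\JS}_0(X,0)$ is a point.

\subsection{Tautological invariants}
Let $\oO\to\mathbb{F}$ be the universal pair on $X\times P^{\JS}_n(X,d)$, and let $\pi_P$ be the projection to the moduli space. The tautological complex is
\[
L^{[n]}:=\dR\pi_{P*}(\mathbb{F}\otimes L).
\]
In case (P) the moduli space turns out to be smooth and projective, and the invariant is the integral of $e(L^{[n]})$.

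In case (A), let $Y=\oO_{\PP^1}(-1,0)\subset X$. We will see that there are finitely many $T$-fixed pairs $I=(\oO_X\to F)$, and that $F$ is a sheaf on $Y$. Cao and Toda choose the square root
\begin{equation}\label{sqrt}
\chi_X(I,I)_0^{\frac12}:=-\chi_X(F)+\chi_Y(F,F)\in K^T(\mathrm{pt}).
\end{equation}

\begin{defi}\label{def equi}\emph{(\cite[Section 4.2]{CT})}
The equivariant tautological invariants are
\[
P^{\JS}_{n,d}(e^m):=\sum_{I\in P^{\JS}_n(X,d)^T}(-1)^d\,e\big(\chi_X(I,I)_0^{\frac12}+\chi_X(F)\otimes e^m\big).
\]
\end{defi}

\subsection{Integrals and degrees}
In case (P), integrals have their usual meaning. In case (A), for a smooth $T$-variety $M$ with finitely many fixed points, we set
\[
\int_M\alpha:=\sum_{p\in M^T}\frac{\alpha|_p}{e(T_pM)} .
\]
In both cases, a proper (equivariant) morphism $f\colon M\to N$ of such varieties satisfies
\begin{equation}\label{push}
\int_N f_*\alpha=\int_M\alpha .
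\end{equation}
In case (A) this follows from the localization theorem \cite{EG}, which says that
$\alpha=\sum_{p\in M^T}\frac{\alpha|_p}{e(T_pM)}\,[p]$
in the localized equivariant Chow group of $M$. It reduces \eqref{push} to the class $\alpha=[p]$ of a fixed point, for which both sides equal $1$.

For an (equivariant) vector bundle $G$ on $C$, put $\deg G:=\int_C c_1(G)$. We write
\[
a:=\deg L_C ,
\]
so that $a=-m/\lambda_3$ in case (A). If $K\subset G$ is an (invariant) subsheaf of colength $d$, then $\det K\to\det G$ vanishes on a sum of $d$ (fixed) points. Hence in both cases
\begin{equation}\label{deg}
\deg K=\deg G-d .
\end{equation}

\section{Joyce-Song stable pairs on $\oO_{\PP^1}(-1,-1)\times C$}

\subsection{Moduli spaces}
For an integer $k$, set
\[
V:=H^0(\PP^1,\oO_{\PP^1}(k-1)),\qquad E:=V^{\vee}\otimes\oO_C .
\]
Thus $E$ has rank $k$ if $k\geqslant 1$, and is zero otherwise. We regard $\oO_{\PP^1}(k-1)$ as a sheaf on $W$ through the zero section, and in case (A) we fix a $T$-linearization of it. Let $M_d:=\Quot_C(E,d)$ be the Quot scheme of exact sequences
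\[
0\to K\to E\to Q\to 0
\]
with $Q$ of length $d$. We denote the universal subsheaf and quotient on $M_d\times C$ by $\kK$ and $\qQ$.

\begin{prop}\label{prop quot}
Let $d\geqslant 1$. If $P^{\JS}_n(X,d)$ is non-empty, then $n=kd$ for some $k\geqslant 1$. For such $n$ there is an (equivariant) isomorphism
\[
P^{\JS}_{kd}(X,d)\cong M_d ,
\]
under which $\mathbb{F}=\oO_{\PP^1}(k-1)\boxtimes\qQ$.
\end{prop}

\begin{proof}
Let $F$ be a compactly supported one dimensional sheaf of class $d\,[\PP^1]$. Its support has finite image in $C$, so it lies in $W\times U$ for an affine open $U\subset C$. The map $\rho\colon W\times U\to\PP^1$ is affine. Therefore $F$ is the same as the rank $d$ coherent sheaf $\rho_*F$, together with an action of $\oO(U)$ and two commuting $\oO(U)$-linear maps
\[
\phi_1,\phi_2\colon\rho_*F\to\rho_*F\otimes\oO_{\PP^1}(-1).
\]

We claim that $F$ is semistable if and only if $\rho_*F\cong\oO_{\PP^1}(k-1)^{\oplus d}$ for some $k\in\mathbb{Z}$. This condition is sufficient because $\mu(F')=\chi(\rho_*F')/\operatorname{rank}\rho_*F'$ for subsheaves $F'\subset F$. Conversely, if $F$ is semistable, then it is pure, so $\rho_*F$ is a sum of line bundles. Let $\oO_{\PP^1}(k-1)^{\oplus r}$ be the sum of those of highest degree. It has no non-zero map to a line bundle of lower degree, so it is preserved by $\oO(U)$ and killed by $\phi_1,\phi_2$. It is thus a subsheaf of $F$ of slope $k$, and semistability forces $r=d$. In particular $\chi(F)=kd$.

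Now let $F$ be a flat family of such sheaves over a scheme $S$. Locally on $S$ we can use a single $U$. By cohomology and base change, $\rho_*F=\oO_{\PP^1}(k-1)\boxtimes Q$ canonically, where $Q$ is the direct image of $F\otimes\rho^*\oO_{\PP^1}(1-k)$ and is locally free of rank $d$ over $S$. Since $H^0(\oO_{\PP^1}(-1))=0$, the maps $\phi_i$ vanish. Since $H^0(\oO_{\PP^1})=\mathbb{C}$, the ring $\oO(U)$ acts through $Q$. Hence
\[
Q\mapsto\oO_{\PP^1}(k-1)\boxtimes Q,\qquad F\mapsto\pi_*\big(F\otimes\rho^*\oO_{\PP^1}(1-k)\big)
\]
are inverse equivalences between flat families of finite length sheaves on $C$ and flat families of semistable sheaves of slope $k$ on $X$.

A section $s$ of $F=\oO_{\PP^1}(k-1)\boxtimes Q$ is an element of $V\otimes H^0(Q)=\Hom(E,Q)$, and the same holds in families. If $s\neq0$, then $k\geqslant 1$. Over a closed point, the subsheaves of $F$ of slope at least $k$ are semistable of slope $k$, so they are the sheaves $\oO_{\PP^1}(k-1)\boxtimes Q'$ with $Q'\subset Q$. Such a subsheaf contains $\Imm(s)$ exactly when $E\to Q$ factors through $Q'$. So $(F,s)$ is JS stable if and only if $E\to Q$ is surjective.
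\end{proof}

From now on $k\geqslant 1$. At any point of $M_d$, the kernel $K$ is locally free of rank $k$, so $\Ext^1(K,Q)=0$. By the deformation theory of Quot schemes \cite[Propositions 2.2.7, 2.2.8]{HL}, $M_d$ is smooth with tangent space
\begin{equation}\label{tangent}
T_{[K]}M_d=\Hom(K,Q)=\chi_C(K,Q)
\end{equation}
of dimension $kd$. In case (P), $M_d$ is projective. In case (A), the $T$-weights of $V^{\vee}\otimes\mathbb{C}[x_3]$ are pairwise distinct, because $t_0$ and $t_3$ are independent characters. An invariant submodule of colength $d$ therefore has the form $\bigoplus_{i=1}^k x_3^{d_i}\mathbb{C}[x_3]$ with $\sum_i d_i=d$, so $M_d^T$ is finite.

Next we compare $M_d$ with $M_{d+1}$. The sheaf $\kK$ is flat over $M_d$ with locally free fibers, so it is locally free. Let
\[
g\colon H:=\PP(\kK)\to M_d\times C
\]
be its bundle of one dimensional quotients. The points of $H$ are the flags $K'\subset K\subset E$ of colengths $d+1$ and $d$. In particular $H^T$ is finite in case (A).

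Let $\Gamma\colon H\to H\times C$ be the graph of the projection $H\to C$. We omit pull-backs along projections from the notation. On $H\times C$, let $\kK'$ be the kernel of the tautological surjection $\kK\to\Gamma_*\oO_H(1)$. Then $\qQ':=E/\kK'$ is an extension
\begin{equation}\label{ext}
0\to\Gamma_*\oO_H(1)\to\qQ'\to\qQ\to0 .
\end{equation}
So $\qQ'$ is flat over $H$ of length $d+1$, and defines a morphism $f\colon H\to M_{d+1}$.

\begin{lem}\label{lem nested}
Each $M_d$ is irreducible, and $f$ is proper and generically finite of degree $d+1$.
\end{lem}

\begin{proof}
In case (P), $H$ is projective. In case (A), $f$ is the base change of the same morphism for $\PP^1$ to the open set of quotients supported in $\Aff^1$. So $f$ is proper in both cases.

The points of the fiber of $f$ over $E\to Q'$ are the length one subsheaves of $Q'$. Thus $f$ is surjective. Since $M_0$ is a point, it follows by induction that $H$ and $M_{d+1}$ are irreducible. A general $Q'$ is then supported at $d+1$ distinct points, and has exactly $d+1$ subsheaves of length one.
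\end{proof}

\subsection{Tautological invariants}
The following theorem contains Theorem \ref{intro proj} as its case (P).

\begin{thm}\label{thm main}
In both cases \emph{(P)} and \emph{(A)}, for all $k\geqslant 1$ and $d\geqslant 0$,
\[
\int_{P^{\JS}_{kd}(X,d)}e(L^{[kd]})=\binom{ka}{d}.
\]
\end{thm}

\begin{proof}
Let $G:=V\otimes L_C=E^{\vee}\otimes L_C$, and let $p\colon M_d\times C\to M_d$ be the projection. By Proposition \ref{prop quot} and the vanishing of $H^1(\oO_{\PP^1}(k-1))$, the complex $L^{[kd]}$ is the rank $kd$ vector bundle
\[
\vV_d:=p_*(\qQ\otimes G).
\]
Put $I_d:=\int_{M_d}e(\vV_d)$, so that $I_0=1$.

Tensoring \eqref{ext} with $G$ and pushing forward to $H$ gives an exact sequence
\[
0\to G\otimes\oO_H(1)\to f^*\vV_{d+1}\to\vV_d\to0 .
\]
Let $h=c_1(\oO_H(1))$. On the $\PP^{k-1}$-bundle $g$ we have $g_*h^k=c_1(\kK)$, $g_*h^{k-1}=1$, and $g_*h^j=0$ for $j<k-1$. Hence
\[
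g_*\,e(G\otimes\oO_H(1))=g_*\big(h^k+c_1(G)\,h^{k-1}+\cdots\big)=c_1(\kK)+c_1(G).
\]
By Lemma \ref{lem nested}, the projection formula and \eqref{push}, we obtain
\[
(d+1)\,I_{d+1}=\int_H e(f^*\vV_{d+1})=\int_{M_d\times C}e(\vV_d)\,\big(c_1(\kK)+c_1(G)\big).
\]

We evaluate the last integral by integrating over $C$ first. In case (P) this pushes a divisor class forward to $M_d$, which gives its degree on a fiber $\{[K]\}\times C$. In case (A) the integral is a sum over the points $([K],0)$ with $[K]\in M_d^T$, and each summand is the corresponding summand of $I_d$ times the degree on $\{[K]\}\times C$. By \eqref{deg}, this degree is always
\[
\deg K+\deg G=(\deg E-d)+(ka-\deg E)=ka-d .
\]
Therefore $(d+1)\,I_{d+1}=(ka-d)\,I_d$, and so $I_d=\binom{ka}{d}$.
\end{proof}

\begin{rmk}
In case \emph{(P)} with $a\geqslant0$, the binomial coefficient can also be seen as a count of points. Choose a basis of $V$, and deform $G=L_C^{\oplus k}$ to $\bigoplus_i\oO_C(D_i)$, where the $D_i$ are effective of degree $a$ and $D=\sum_iD_i$ is reduced. This does not change $I_d$. The inclusion $\bigoplus_i\oO_C(-D_i)\subset E$ has cokernel $\oO_D$, and composing it with $E\to\qQ$ gives a section of the deformed bundle $\vV_d$. Its zero scheme parametrizes length $d$ quotients of $\oO_D$, so it consists of $\binom{ka}{d}$ reduced points. The section used in \cite{CT} corresponds instead to $D_1=\cdots=D_k$, which is why an excess bundle appears there.
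\end{rmk}

\begin{cor}\label{cor ell}\emph{(\cite[Theorem 4.4]{CT})}
Let $C$ be an elliptic curve and $k\geqslant1$. For a suitable choice of orientations,
\[
\sum_{d\geqslant0}q^{kd}y^d\int_{[P^{\JS}_{kd}(X,d)]^{\mathrm{vir}}}e(L^{[kd]})=\big(1-(-q)^ky\big)^{ka}.
\]
\end{cor}

\begin{proof}
The $\mathrm{DT}_4$ virtual class \cite{BJ} has real dimension $2kd$ \cite{CT1}. The moduli space is smooth of the same real dimension, so its virtual class is its fundamental class, up to a sign given by the orientation. Choose the sign $(-1)^{(k+1)d}$ and apply Theorem \ref{thm main}.
\end{proof}

\subsection{Applications to local resolved conifold}
It remains to match Definition \ref{def equi} with the integral in case (A) of Theorem \ref{thm main}.

\begin{thm}\label{thm equi}
Let $X=\oO_{\PP^1}(-1,-1,0)$. For every $k\geqslant1$,
\[
\sum_{d\geqslant0}P^{\JS}_{kd,d}(e^m)\,y^d=(1-y)^{k\cdot\frac{m}{-\lambda_3}}.
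\]
\end{thm}

\begin{proof}
Let $I=(\oO_X\to F)$ be the pair given by a fixed point $0\to K\to E\to Q\to0$ of $M_d$, so that $F=\oO_{\PP^1}(k-1)\boxtimes Q$. Write $Y=W'\times\Aff^1$, where $W'$ is the total space of $\oO_{\PP^1}(-1)$. The normal bundle of $\PP^1$ in $W'$ has no cohomology, so in $K^T(\mathrm{pt})$ we have
\[
\chi_{W'}\big(\oO_{\PP^1}(k-1),\oO_{\PP^1}(k-1)\big)=\chi(\oO_{\PP^1})-\chi(N_{\PP^1/W'})=1 .
\]
The K\"unneth formula now gives $\chi_Y(F,F)=\chi_C(Q,Q)$ and $\chi_X(F)=V\otimes H^0(Q)=\chi_C(E,Q)$. By \eqref{tangent},
\[
\chi_X(I,I)_0^{\frac12}=-\chi_C(E,Q)+\chi_C(Q,Q)=-\chi_C(K,Q)=-T_{[K]}M_d .
\]
Moreover $\chi_X(F)\otimes e^m$ is the fiber of $L^{[kd]}$ at $I$. Hence Theorem \ref{thm main} gives
\begin{equation}\label{closed}
P^{\JS}_{kd,d}(e^m)=(-1)^d\int_{M_d}e(L^{[kd]})=(-1)^d\binom{-km/\lambda_3}{d},
\end{equation}
and summing over $d$ proves the theorem.
\end{proof}

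Finally, we recover the formula with which Cao and Toda settled \cite[Conjecture 6.10]{CT1}.

\begin{cor}\label{cor no ins}\emph{(\cite[Corollary 1.8]{CT})}
For $X=\oO_{\PP^1}(-1,-1,0)$ and $d\geqslant1$,
\[
\sum_{I\in P^{\JS}_n(X,d)^T}(-1)^d\,e_T\big(\chi_X(I,I)_0^{\frac12}\big)=
\begin{cases}
\dfrac{1}{d!\,\lambda_3^d} & \text{if } n=d,\\[2mm]
0 & \text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{proof}
We may assume $n=kd$ with $k\geqslant1$. Since $\chi_X(F)=H^0(F)$ has dimension $n$, the class $e(\chi_X(F)\otimes e^m)$ is a monic polynomial of degree $n$ in $m$. So the left hand side is the coefficient of $m^n$ in \eqref{closed}. That polynomial has degree $d$ and leading coefficient $k^d/(d!\,\lambda_3^d)$.
\end{proof}

\begin{rmk}
The sign $(-1)^d$ is the one in Definition \ref{def equi}. It is not displayed in \cite[Corollary 1.8]{CT}, but it is needed with the square root \eqref{sqrt}: for $n=d=1$, the only fixed point has $e_T(\chi_X(I,I)_0^{\frac12})=-1/\lambda_3$.
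\end{rmk}

\begin{thebibliography}{CKM}

\bibitem[BJ]{BJ} D. Borisov and D. Joyce, \textit{Virtual fundamental classes for moduli spaces of sheaves on Calabi-Yau four-folds}, Geom. Topol. 21 (2017), 3231--3311.

\bibitem[CKM]{CKM} Y. Cao, M. Kool and S. Monavari, \textit{K-theoretic DT/PT correspondence for toric Calabi-Yau 4-folds}, Comm. Math. Phys. 396 (2022), 225--264.

\bibitem[CT]{CT} Y. Cao and Y. Toda, \textit{Tautological stable pair invariants of Calabi-Yau 4-folds}, arXiv:2009.03553.

\bibitem[CT1]{CT1} Y. Cao and Y. Toda, \textit{Curve counting via stable objects in derived categories of Calabi-Yau 4-folds}, arXiv:1909.04897.

\bibitem[EG]{EG} D. Edidin and W. Graham, \textit{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. 120 (1998), 619--636.

\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, \textit{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001), 81--100.

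\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \textit{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Kaj]{Kaj} Y. Kajihara, \textit{Euler transformation formula for multiple basic hypergeometric series of type $A$ and some applications}, Adv. Math. 187 (2004), 53--97.

\bibitem[Leh]{Lehn} M. Lehn, \textit{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999), 157--207.

\bibitem[LO]{LO} W. Lim and D. Oprea, \textit{On the cohomology of the Quot schemes of zero-dimensional quotients on curves}, arXiv:2612.17045.

\bibitem[MN]{MN} A. Marian and A. Negu\c{t}, \textit{The cohomology of the Quot scheme on a smooth curve as a Yangian representation}, arXiv:2307.13671.

\bibitem[Mil]{Mil} S. C. Milne, \textit{An elementary proof of the Macdonald identities for $A_l^{(1)}$}, Adv. Math. 57 (1985), 34--70.

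\bibitem[OY]{OY} R. Ohkawa and Y. Yoshida, \textit{Wall-crossing for vortex partition function and handsaw quiver variety}, arXiv:2208.00435.

\bibitem[OP]{OP} D. Oprea and R. Pandharipande, \textit{Quot schemes of curves and surfaces: virtual classes, integrals, Euler characteristics}, arXiv:1903.08787.

\end{thebibliography}

\end{document}
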